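\documentclass[a4paper]{article}
\usepackage{geometry,times,amsmath,amssymb,amsthm,enumerate}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks]{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{remark}{Remark}
\newcommand{\MMS}{\mathsf{MMS}}

\title{Maximin Share Allocation of Chores\\ on Related and Unrelated Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the fair allocation of jobs to $n$ agents who each own a set of machines. The jobs are chores, and an agent's cost for a bundle is the shortest time in which her machines can complete it. Li, Wang and Zhou proved that a $2$-approximate maximin share (MMS) allocation exists when each agent's machines are related, and left unrelated machines open. For related machines, we improve the ratio to $5/3$ with a polynomial-time algorithm. For unrelated machines, we settle the problem: the optimal ratio is exactly $2-1/n$, and a $1$-out-of-$d$ MMS allocation need not exist for any $d\geqslant 2$, however many agents there are.
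\end{abstract}

\section{Introduction}

Suppose that a hospital network must distribute a day's tests among its laboratories. Each laboratory runs several analyzers in parallel, and its staff can leave when the last one stops. The laboratories have different equipment, so they disagree about which tests are slow and about which tests can conveniently be run together. The coordinator has to assign every test, and no laboratory should stay much longer than its fair share of the work would require.

This is the \emph{job scheduling model} of fair chore allocation, introduced by Li, Wang and Zhou \cite{LWZ23}. Every agent owns some machines, and her cost for a set of jobs is its optimal makespan on those machines. The machines are \emph{related} if they differ only in speed, and \emph{unrelated} if processing times are arbitrary. Fairness is measured by the \emph{maximin share} (MMS) \cite{Budish11}, which is the cost an agent can guarantee by dividing the jobs into $n$ bundles and receiving the worst one.

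With one machine per agent the costs are additive, and good approximations of the MMS are known. With several machines they are only subadditive, and for general subadditive costs no constant approximation exists \cite{LWZ23}. Nevertheless, Li, Wang and Zhou obtained the ratio $2$ for related machines. They also gave an ordinal guarantee, under which each agent's cost is at most her share for $\lfloor n/2\rfloor$ bundles, and they asked what happens for unrelated machines. To our knowledge, the ratio $2$ has not been improved and the question has not been answered.

\subsection{Main Results}

{\bf Related Machines.} The difficulty in beating $2$ is that agents may need opposite things. Take $n^2$ jobs. An agent with $n$ identical machines, for whom all jobs have size $1$, pays twice her MMS as soon as she receives more than $n$ jobs. An agent with one machine, for whom the first job has size $1$ and the others have size $\frac1{n+1}$, pays $2-\frac{2}{n+1}$ times her MMS if she receives $n$ jobs including the first. Thus the holder of a large job may need relief, while other agents may be unable to provide it. In particular, no fixed picking order achieves a constant below $2$.

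We start from the round-robin bundles and show that fewer than a third of them can be too heavy. Each of these is grouped with two lighter bundles and unloaded step by step, until one of three agents accepts it. The main point is that the other two agents then accept the enlarged bundles. We prove this by extracting an additive weight function from any failure of a greedy packing. The weights show that an agent who still rejects the unloaded bundle must regard the removed jobs as small.

{\bf Main Result 1.} For related machines, a $5/3$-MMS allocation always exists and can be computed in polynomial time.

\medskip
{\bf Unrelated Machines.} Here the upper bound is a direct adaptation of classical rounding for machine scheduling \cite{LST90,ST93}. We match it with an instance in which every agent needs relief that no other agent can give. Together with Main Result 1, this separates the two machine models for every $n\geqslant4$.

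{\bf Main Result 2.} For unrelated machines, a $(2-1/n)$-MMS allocation always exists, and this ratio is optimal for every $n\geqslant2$. A $2$-MMS allocation can be computed in polynomial time.

\medskip
{\bf Ordinal Approximation.} In contrast to the multiplicative guarantee, the ordinal guarantee of \cite{LWZ23} has no counterpart for unrelated machines.

{\bf Main Result 3.} For every $n\geqslant2$, there is an instance with $n$ agents and unrelated machines that has no $1$-out-of-$d$ MMS allocation for any $d\geqslant2$.

\subsection{Related Works}

For additive chores, Aziz et al.\ \cite{ARSW17} showed that exact MMS allocations may not exist and that round-robin achieves $2-1/n$. Subsequent ratios include $4/3$ \cite{BK20}, $11/9$ \cite{HL21} and $13/11$ \cite{HS23}; see \cite{EG26} for recent impossibility bounds. In the additive case, picking orders that compensate the holders of the largest chores already beat $2$ \cite{ALW24}. We use the same principle of compensation, but the example above shows that its amount must depend on the agents' costs. For submodular chores, no ratio better than $\min\{n,\log m/\log\log m\}$ is possible with $m$ chores \cite{LWZ23}. Goods behave differently: constant ratios exist for hereditary set systems \cite{Hummel25} and even for all subadditive valuations \cite{FF26,NPS26}.

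Our packing procedure is first-fit decreasing with bins of different capacities. Combined with binary search, it is the MULTIFIT algorithm \cite{CGJ78}, which was analyzed for related machines in \cite{FL83} and connected to additive chore allocation in \cite{HL21,HS23}. Weight functions are a standard tool in such analyses. Our version keeps every weight close to the size of the job, and this lets us compare the effects of removing and adding jobs. Our lower bounds use machines that can hold either one large job or many small ones, as in the integrality gap construction of Verschae and Wiese \cite{VW14}.

\section{Preliminaries}

\subsection{Job Scheduling Model}

Let $[k]=\{1,\dots,k\}$, and write $w(S)=\sum_{j\in S}w(j)$ for a function $w$ on jobs. An instance has a set $J$ of $m$ jobs and a set $[n]$ of agents, where $n\geqslant2$. Agent $i$ owns a finite nonempty set $M_i$ of machines, and job $j$ takes time $P_{i\ell}(j)\geqslant0$ on machine $\ell\in M_i$. Her cost for a bundle $S\subseteq J$ is
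\[
C_i(S)=\min_{\sigma:S\to M_i}\ \max_{\ell\in M_i}\ P_{i\ell}\big(\sigma^{-1}(\ell)\big).
\]
We distinguish two cases.
\begin{itemize}
\item Related: $P_{i\ell}(j)=s_i(j)/v_{i\ell}$, where $s_i(j)\geqslant0$ is the size of job $j$ for agent $i$ and $v_{i\ell}>0$ is the speed of her machine $\ell$. Sizes, speeds and numbers of machines may all differ between agents.
\item Unrelated: the times $P_{i\ell}(j)$ are arbitrary.
\end{itemize}
An \emph{allocation} is a partition $(A_1,\dots,A_n)$ of $J$ into possibly empty bundles. In statements about running time, the input consists of integers written in binary, and the machines are listed explicitly.

\subsection{Solution Concepts}

For a positive integer $d$, let
\[
\MMS_i^d=\min_{(S_1,\dots,S_d)}\ \max_{g\in[d]}\ C_i(S_g),
\]
where the minimum is over the partitions of $J$ into $d$ bundles. We write $\MMS_i=\MMS_i^n$.

\begin{definition}[$\alpha$-MMS Allocation]
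For $\alpha\geqslant1$, an allocation is $\alpha$-MMS if $C_i(A_i)\leqslant\alpha\cdot\MMS_i$ for every agent $i$.
\end{definition}

\begin{definition}[$1$-out-of-$d$ MMS Allocation]
An allocation is $1$-out-of-$d$ MMS if $C_i(A_i)\leqslant\MMS_i^d$ for every agent $i$.
\end{definition}

The second requirement becomes weaker as $d$ decreases, and every allocation satisfies it for $d=1$.

\section{Approximately MMS Allocation on Related Machines}
\label{sec:related}

We begin with the guarantee that this section improves.

\begin{observation}[\cite{LWZ23}]
Every instance with related machines has a $2$-MMS allocation.
\end{observation}

\subsection{Algorithmic Framework}

The algorithm uses a threshold $\tau_i>0$ for each agent $i$ and gives her a bundle of cost at most $\frac53\tau_i$. For existence we take $\tau_i=\MMS_i$. In \cref{sec:poly} we show how to compute suitable thresholds.

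\subsubsection{Pre-processing}

If all jobs have size zero for some agent, we give her all of them. So we assume that $\MMS_i>0$ for every $i$. We add between $n$ and $2n-1$ dummy jobs, of size zero for everyone, so that $m=Kn$ for an integer $K$. This changes no share.

The \emph{ordered instance} has job set $[m]$, and the size of job $j$ for agent $i$ is the $j$-th largest of her original sizes. It has the same shares as the original instance. The following reduction is standard \cite{BL16,HL21,LWZ23}.

\begin{lemma}\label{lem:order}
An allocation of the ordered instance can be converted in polynomial time into an allocation of the original instance in which no agent has a larger cost.
\end{lemma}

\begin{proof}
For $j=m,m-1,\dots,1$, let the owner of $j$ take the remaining original job that is smallest for her. At that moment $j$ jobs remain, so the size of this job is at most her $j$-th largest size. She runs it on the machine that ran $j$, and no load increases.
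\end{proof}

From now on the instance is ordered. When discussing a single agent with threshold $\tau$, we omit the index $i$. We number her machines so that $v_1\geqslant\dots\geqslant v_k$, and define normalized \emph{sizes} and \emph{capacities} by
\[
p(j)=\frac{s(j)}{\tau v_1},\qquad \kappa_\ell=\frac{v_\ell}{v_1}.
\]
Thus $p(1)\geqslant\dots\geqslant p(m)$ and $1=\kappa_1\geqslant\dots\geqslant\kappa_k$. The \emph{load} of a machine is the total normalized size of its jobs. A bundle has cost at most $\alpha\tau$ if and only if it can be scheduled with load at most $\alpha\kappa_\ell$ on every machine $\ell$. Job $j$ is \emph{large} for the agent if $p(j)>1/2$, and \emph{small} otherwise.

We use the maximin share through one property, which follows by summing over the bundles of an optimal partition.

\begin{observation}\label{obs:average}
Let $\tau\geqslant\MMS$ and let $w$ be a nonnegative function on jobs. If $w(T)\leqslant W$ for every bundle $T$ of cost at most $\tau$, then $w([m])\leqslant nW$.
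\end{observation}

\subsubsection{Packing Procedure}

An agent tests a bundle with \cref{alg:pack}. Whatever her threshold is, a bundle that she accepts costs her at most $\frac53\tau$.

\begin{algorithm}[htb]
\caption{Packing Procedure}
\label{alg:pack}
\begin{algorithmic}[1]
\REQUIRE An agent with threshold $\tau$; a bundle $S\subseteq[m]$.
\STATE Start with all machines empty.
\FOR{$t\in S$ in increasing order}
\IF{some machine $\ell$ has load at most $\frac53\kappa_\ell-p(t)$}
\STATE Put $t$ on the machine of largest index with this property.
\ELSE
\STATE \emph{Reject $S$ at job $t$} and stop.
\ENDIF
\ENDFOR
\STATE \emph{Accept $S$}.
\end{algorithmic}
\end{algorithm}

A \emph{weight function} is a nonincreasing function $w:[m]\to[0,1]$. The \emph{excess} of a bundle $S$ under $w$ is
\[
\Delta_w(S)=w(S)-\frac{w([m])}{n}.
\]
The next lemma shows that every rejection is explained by a large excess.

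\begin{lemma}\label{lem:certificate}
Suppose that an agent with $\tau\geqslant\MMS$ rejects $S$ at job $t$.
\begin{enumerate}[(a)]
\item If $t$ is large, then $|S\cap[t]|>\lceil t/n\rceil$.
\item There is a weight function $w$ such that $\Delta_w(S)>2/3$, $w(j)\leqslant p(j)$ for all $j$, and $w(j)\geqslant\frac56p(j)$ for all $j\leqslant t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y=p(t)$, and let $L_\ell$ be the load of machine $\ell$ at the moment of rejection. A job of size zero always fits, so $y>0$. Every job in $[t]$ has size at least $y$, and
\begin{equation}\label{eq:fail}
L_\ell+y>\tfrac53\kappa_\ell\qquad\text{for every machine }\ell.
\end{equation}
In particular, every machine of capacity at least $y$ is nonempty.

(a) Let $k'$ be the number of machines of capacity at least $y$. Counting $t$ as well, we get $|S\cap[t]|\geqslant k'+1$. Since $y>1/2$ and all capacities are at most $1$, a bundle of cost at most $\tau$ contains at most $k'$ jobs of $[t]$. Observation~\ref{obs:average} gives $t\leqslant nk'$, so $\lceil t/n\rceil\leqslant k'$.

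(b) Call machine $\ell$ \emph{short} if $\kappa_\ell\geqslant y$ and $L_\ell<\kappa_\ell$. A short machine is nonempty, so $y\leqslant L_\ell<\kappa_\ell$. By \eqref{eq:fail},
\begin{equation}\label{eq:short}
\kappa_\ell<\tfrac32y\quad\text{and}\quad L_\ell>\tfrac56\kappa_\ell
\qquad\text{for every short machine }\ell.
\end{equation}
Hence a short machine holds exactly one job. Define $w(j)=0$ for $j>t$, and
\[
w(j)=\min\Big(\{p(j)\}\cup\{L_\ell:\ \ell\text{ is short and }p(j)\leqslant\kappa_\ell\}\Big)
\qquad\text{for }j\leqslant t.
\]
As $j$ increases, $p(j)$ does not increase and the set of eligible short machines can only grow. So $w$ is nonincreasing. Also $w(j)\leqslant p(j)\leqslant1$, because $\tau\geqslant\MMS$. By \eqref{eq:short}, $w(j)\geqslant\frac56p(j)$ for $j\leqslant t$. Finally, $w(t)=y$, because short machines have load at least $y$.

Call a job $j$ that has been placed \emph{discounted} if $w(j)<p(j)$. For such a job there is a short machine $\ell'$ with $w(j)=L_{\ell'}<p(j)\leqslant\kappa_{\ell'}$. The only job on $\ell'$ is strictly smaller than $j$, so it was placed after $j$. Thus $\ell'$ was empty when $j$ was placed, and $j$ would have fitted there. It follows that $j$ lies on a machine of index greater than $\ell'$. In particular, machine $1$ holds no discounted job.

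Let $\Lambda_\ell$ be the total weight of the jobs placed on machine $\ell$. We claim that
\begin{equation}\label{eq:machine}
w(T)\leqslant\Lambda_\ell\qquad\text{for every }T\subseteq[t]\text{ with }p(T)\leqslant\kappa_\ell .
\end{equation}
Suppose first that $\ell$ holds a discounted job $j$, and take $\ell'<\ell$ as above. Then $\kappa_\ell\leqslant\kappa_{\ell'}<\frac32y$, so $T$ has at most one job. This job has size at most $\kappa_{\ell'}$, and hence weight at most $L_{\ell'}=w(j)\leqslant\Lambda_\ell$.

Otherwise $\Lambda_\ell=L_\ell$. If $\kappa_\ell<y$, then $T$ is empty. If $L_\ell\geqslant\kappa_\ell$, then $w(T)\leqslant p(T)\leqslant L_\ell$. In the remaining case $\ell$ is short, so $T$ has at most one job, and its weight is at most $L_\ell$ by the definition of $w$. This proves \eqref{eq:machine}.

Now schedule any bundle of cost at most $\tau$ within the capacities. It puts weight at most $1$ on machine $1$, and by \eqref{eq:machine} weight at most $\Lambda_\ell$ on each machine $\ell\geqslant2$. Observation~\ref{obs:average} gives
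\[
\frac{w([m])}{n}\leqslant1+\sum_{\ell\geqslant2}\Lambda_\ell .
\]
On the other hand, $\Lambda_1=L_1$ and $w(t)=y$, so \eqref{eq:fail} gives
\[
w(S)\geqslant L_1+y+\sum_{\ell\geqslant2}\Lambda_\ell>\frac53+\sum_{\ell\geqslant2}\Lambda_\ell .
\]
Subtracting the two inequalities yields $\Delta_w(S)>2/3$.
\end{proof}

\subsubsection{Round-Robin Bundles}

Divide $[m]$ into $K$ \emph{blocks} of $n$ consecutive jobs. For $a\in[n]$ and $g\in[K]$, let $a_g=(g-1)n+a$ be the $a$-th job of block $g$. The $a$-th round-robin bundle is $R_a=\{a_1,\dots,a_K\}$. For $a,b\in[n]$ and $h\in[K]$, let
\[
R(a,b;h)=\{a_1,\dots,a_{h-1}\}\cup\{b_h,\dots,b_K\}.
\]
Thus $R(a,b;h)$ and $R(b,a;h)$ arise from $R_a$ and $R_b$ by exchanging their tails.

\begin{lemma}\label{lem:excess}
Let $w$ be a weight function. Then $\Delta_w(R_a)\leqslant1-a/n$ for all $a\in[n]$. Moreover, for $a<b$ and $h\in[K]$,
\begin{align}
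\Delta_w(R(a,b;h))&\leqslant1-\frac an-\frac{b-a}{n}\,w(a_h),\label{eq:down}\\
\Delta_w(R(b,a;h))&\leqslant1-\frac bn+\frac{b-a}{n}\,w(a_h).\label{eq:up}
\end{align}
\end{lemma}

\begin{proof}
Put $w(m+1)=0$ and $e_S(u)=|S\cap[u]|-u/n$. Summation by parts gives
\[
\Delta_w(S)=\sum_{u=1}^m\big(w(u)-w(u+1)\big)\,e_S(u).
\]
The coefficients are nonnegative and sum to $w(1)\leqslant1$. Since $|R_a\cap[u]|=\lfloor(u+n-a)/n\rfloor$, we have $e_{R_a}(u)\leqslant1-a/n$, which proves the first bound.

For $S=R(a,b;h)$, the value $e_S(u)$ equals $e_{R_a}(u)$ when $u<a_h$, and equals $e_{R_b}(u)$ when $u\geqslant a_h$. Hence
\[
\Delta_w(S)\leqslant\Big(1-\frac an\Big)\big(w(1)-w(a_h)\big)+\Big(1-\frac bn\Big)w(a_h),
\]
which implies \eqref{eq:down}. For $S=R(b,a;h)$, the value $e_S(u)$ equals $e_{R_b}(u)$ when $u<a_h$, and equals $e_{R_a}(u)$ when $u\geqslant a_h$. The same calculation gives \eqref{eq:up}.
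\end{proof}

\subsubsection{Unloading Procedure}

By the last two lemmas, only the bundles $R_a$ with $a<n/3$ need repair. Let $r=\lceil n/3\rceil-1$ be their number. With each $a\in[r]$ we associate the indices
\[
b=n-a,\qquad c=\lceil2n/3\rceil-a .
\]
Since $2r<\lceil2n/3\rceil$ and $\lceil2n/3\rceil=n-\lfloor n/3\rfloor\leqslant n-r$, we have
\[
a\leqslant r<c<n-r\leqslant b .
\]
Therefore the $r$ triples $\{a,b,c\}$ are pairwise disjoint.

Fix $a\in[r]$ and $h\in[K]$. We define partitions $(X_q,Y_q,Z_q)$ of $R_a\cup R_b\cup R_c$ for $0\leqslant q\leqslant K-h$. The first one exchanges the tails of $R_a$ and $R_b$:
\[
X_0=R(a,b;h),\qquad Y_0=R(b,a;h),\qquad Z_0=R_c .
\]
For $q\geqslant1$, we instead move the jobs $D_q=\{a_h,\dots,a_{h+q-1}\}$ to $R_b$, and exchange the remaining tail of $R_a$ with that of $R_c$:
\[
X_q=R(a,c;h+q)\setminus D_q,\qquad Y_q=R_b\cup D_q,\qquad Z_q=R(c,a;h+q).
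\]

The following definition collects everything that the algorithm needs from an agent. It does not involve the other agents.

\begin{definition}[Safe Threshold]\label{def:safe}
A threshold $\tau>0$ is \emph{safe} for an agent if, with this threshold,
\begin{enumerate}[(i)]
\item she accepts $R_a$ for every $a>r$;
\end{enumerate}
and, for all $a\in[r]$ and $h\in[K]$ such that $a_1,\dots,a_{h-1}$ are large for her,
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item she accepts $X_{K-h}$;
\item if $a_h$ is small for her or she rejects $X_0$, then she accepts $Y_0$;
\item if $1\leqslant q\leqslant K-h$ and she rejects $X_0,\dots,X_{q-1}$, then she accepts both $Y_q$ and $Z_q$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:safe}
Every threshold $\tau\geqslant\MMS$ is safe.
\end{lemma}

\begin{proof}
By \cref{lem:certificate}(b), the agent accepts any bundle whose excess is at most $2/3$ under every weight function $w\leqslant p$. Since $a>r$ means $a\geqslant n/3$, property (i) follows from \cref{lem:excess}.

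Fix $a$ and $h$ as in the definition, and put $\delta=\frac13-\frac an$. Then $0<\delta<\frac13$, and
\begin{equation}\label{eq:gaps}
\frac{b-a}{n}=\frac13+2\delta,\qquad \frac{c-a}{n}\geqslant2\delta,\qquad \frac{a+c}{n}\geqslant\frac23 .
\end{equation}
Each $X_q$ contains at most one job of every block. By \cref{lem:certificate}(a), it cannot be rejected at a large job, and in particular not at any of $a_1,\dots,a_{h-1}$. The only other job of $X_{K-h}$ lies in the last block and has size zero. This proves (ii). It also shows that if $X_q$ is rejected, then it is rejected at a job $t>a_{h+q}$. The weight function of \cref{lem:certificate}(b) therefore satisfies $w(j)\geqslant\frac56p(j)$ for all $j\leqslant a_{h+q}$.

\emph{Consequences of rejecting $X_0$.} In this case \eqref{eq:down} and \eqref{eq:gaps} give
\[
\frac23<\Delta_w(X_0)\leqslant\frac23+\delta-\frac56\Big(\frac13+2\delta\Big)p(a_h).
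\]
Hence
\begin{equation}\label{eq:first}
p(a_h)<\frac{6\delta/5}{1/3+2\delta}\leqslant\min\Big\{\frac25,\ \frac13+\delta\Big\}.
\end{equation}
The last inequality holds because $\frac13+2\delta\geqslant3\delta$ and
$(\frac13+\delta)(\frac13+2\delta)-\frac65\delta=\frac19-\frac15\delta+2\delta^2>0$.
In particular, $a_h$ is small.

\emph{Consequences of rejecting $X_q$ with $q\geqslant1$.} Put $u=p(D_q)$ and $z=p(a_{h+q})$, so that $z\leqslant u$. Now \eqref{eq:down} and \eqref{eq:gaps} give
\[
\frac23<\Delta_w(X_q)=\Delta_w(R(a,c;h+q))-w(D_q)\leqslant\frac23+\delta-\frac56(u+2\delta z).
\]
Thus $u+2\delta z<\frac65\delta$. Since $(1-2\delta)(u-z)\geqslant0$, we also have $(1+2\delta)(u+z)\leqslant2(u+2\delta z)$. Hence
\begin{equation}\label{eq:later}
p(D_{q+1})=u+z<\frac{12\delta/5}{1+2\delta}\leqslant\frac13+\delta .
\end{equation}
The last inequality holds because
$(\frac13+\delta)(1+2\delta)-\frac{12}5\delta=\frac13-\frac{11}{15}\delta+2\delta^2>0$.

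\emph{Proof of (iii).} Under either hypothesis $a_h$ is small, by \eqref{eq:first}. For every weight function $w\leqslant p$, inequality \eqref{eq:up} gives
\[
\Delta_w(Y_0)\leqslant1-\frac bn+\frac{b-a}{2n}=\frac12 .
\]

\emph{Proof of (iv).} We have $p(D_q)\leqslant\frac13+\delta$. For $q=1$ this follows from \eqref{eq:first}, and for $q\geqslant2$ from \eqref{eq:later} applied to $X_{q-1}$. Moreover, $a_{h+q}$ is small by \eqref{eq:first}. So for every weight function $w\leqslant p$, \cref{lem:excess} and \eqref{eq:gaps} give
\begin{align*}
\Delta_w(Y_q)&=\Delta_w(R_b)+w(D_q)\leqslant\frac an+\frac13+\delta=\frac23,\\
\Delta_w(Z_q)&\leqslant1-\frac cn+\frac{c-a}{2n}=1-\frac{a+c}{2n}\leqslant\frac23 .
\end{align*}
Hence the agent accepts both bundles.
\end{proof}

\subsubsection{Main Existential Theorem}

\Cref{alg:main} assigns three agents to each triple of bundles and stops unloading as soon as one of them is satisfied.

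\begin{algorithm}[htb]
\caption{Main Algorithm: Round-Robin + Unloading}
\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE An ordered instance with related machines; a safe threshold for each agent.
\ENSURE An allocation in which every agent accepts her bundle.
\STATE Choose arbitrary disjoint groups $N_1,\dots,N_r$ of three agents each.
\STATE Give the $n-3r$ round-robin bundles whose indices lie in no triple to the other agents, one each.
\FOR{$a=1$ to $r$}
\STATE Let $h$ be the least index such that $a_h$ is small for some agent of $N_a$.
\STATE Order $N_a$ so that $a_h$ is small for the last agent.
\STATE For this $a$ and $h$, let $q$ be the least index such that some agent of $N_a$ accepts $X_q$.
\STATE Give $X_q$ to the first agent of $N_a$ who accepts it.
\STATE Of the other two agents, give $Y_q$ to the later one and $Z_q$ to the earlier one.
\ENDFOR
\end{algorithmic}
\end{algorithm}

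\begin{lemma}\label{lem:main}
If all thresholds are safe, \cref{alg:main} returns in polynomial time an allocation with $C_i(A_i)\leqslant\frac53\tau_i$ for every agent $i$.
\end{lemma}

\begin{proof}
We show that every agent accepts her bundle. For agents outside the groups this is property (i). Consider a group $N_a$. The index $h$ exists because $a_K$ has size zero. By its minimality, $a_1,\dots,a_{h-1}$ are large for all three agents, so (ii)--(iv) apply to each of them. By (ii), the index $q$ exists, and the holder of $X_q$ accepts it by construction.

If $q\geqslant1$, all three agents reject $X_0,\dots,X_{q-1}$, so they all accept $Y_q$ and $Z_q$ by (iv). Suppose that $q=0$. Then $Z_0=R_c$ is accepted by (i). If the holder of $Y_0$ is the last agent, then $a_h$ is small for her. Otherwise the last agent holds $X_0$, so both earlier agents reject $X_0$. In both cases $Y_0$ is accepted by (iii).

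The bundles partition $[m]$, and the algorithm calls \cref{alg:pack} only $O(nK)$ times.
\end{proof}

Taking $\tau_i=\MMS_i$ and applying \cref{lem:order,lem:safe,lem:main}, we obtain the following.

\begin{theorem}\label{thm:related}
Every instance with related machines has a $5/3$-MMS allocation.
\end{theorem}

\subsection{Polynomial-time Implementation}
\label{sec:poly}

Computing $\MMS_i$ is NP-hard, but we only need a safe threshold that does not exceed it. As in MULTIFIT \cite{CGJ78}, binary search finds one even though safety need not be monotone in the threshold.

\begin{theorem}\label{thm:poly}
For related machines, a $5/3$-MMS allocation can be computed in polynomial time, together with schedules that meet the guarantee.
\end{theorem}

\begin{proof}
Fix an agent $i$. Whether a threshold is safe for her can be decided directly from Definition~\ref{def:safe}, with $O(nK^2)$ calls to \cref{alg:pack}. Let $Q$ be the product of her speeds. The cost of every bundle, and hence $\MMS_i$, is an integer multiple of $1/Q$.

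We maintain multiples $\tau^-<\tau^+$ of $1/Q$ such that $\tau^-<\MMS_i$ and $\tau^+$ is safe. Initially $\tau^-=0$ and $\tau^+=s_i(J)\geqslant\MMS_i$. While $\tau^+-\tau^->1/Q$, we test a multiple $\tau$ of $1/Q$ closest to their midpoint. If it is safe, we set $\tau^+=\tau$. Otherwise $\tau<\MMS_i$ by \cref{lem:safe}, and we set $\tau^-=\tau$.

After $O(\log(2Q\,s_i(J)))$ steps we have $\tau^+=\tau^-+1/Q\leqslant\MMS_i$. We set $\tau_i=\tau^+$, and then apply \cref{lem:main,lem:order}. The schedules are those built by \cref{alg:pack}, with jobs replaced as in \cref{lem:order}.
\end{proof}

\begin{remark}
The same guarantee holds for the AnyPrice share with equal entitlements \cite{BEF24}. For chores, this is the least $z$ such that some distribution over bundles of cost at most $z$ contains each job with probability at least $1/n$. It is at most the MMS and is the cost of some bundle. Any threshold $\tau\geqslant z$ satisfies $p(1)\leqslant1$ and the conclusion of Observation~\ref{obs:average}, and our proofs use nothing else about the share.
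\end{remark}

\section{Approximately MMS Allocation on Unrelated Machines}

With unrelated machines an agent has no single ranking of the jobs, so \cref{lem:order} is not available. We first prove an upper bound and then show that it is tight.

\subsection{A Matching Algorithm}

The following lemma is the slot rounding of Shmoys and Tardos \cite{ST93}, applied to the fractional allocation that gives each agent $1/n$ of every job.

\begin{lemma}\label{lem:matching}
Let $\lambda\geqslant1$. Suppose that every agent $i$ has a number $\tau_i\geqslant0$ and a map $\sigma_i:J\to M_i$ under which each job takes time at most $\tau_i$ and each machine has total time at most $\lambda\tau_i$. Given these maps, we can find in polynomial time an allocation with
\[
C_i(A_i)\leqslant\Big(1+\frac{\lambda-1}{n}\Big)\tau_i\qquad\text{for every agent }i.
\]
\end{lemma}

\begin{proof}
For each agent $i$ and machine $\ell\in M_i$, sort $\sigma_i^{-1}(\ell)$ by nonincreasing time on $\ell$. Cut this list into consecutive \emph{slots} of $n$ jobs, of which the last may be smaller. Every job belongs to exactly $n$ slots, one for each agent, and every slot contains at most $n$ jobs. By Hall's theorem, the jobs can be matched to distinct slots containing them. We assign each job to the agent and machine of its slot.

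Let $z_1\geqslant z_2\geqslant\cdots$ be the times in the list of a machine of agent $i$, extended by zeros. The machine receives at most one job from each slot, and $z_{gn+1}\leqslant\frac1n\sum_{u=(g-1)n+2}^{gn+1}z_u$ for $g\geqslant1$. Its total time is therefore at most
\[
\sum_{g\geqslant0}z_{gn+1}\leqslant\Big(1-\frac1n\Big)z_1+\frac1n\sum_{u\geqslant1}z_u\leqslant\Big(1-\frac1n+\frac\lambda n\Big)\tau_i .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:unrelated}
For unrelated machines, a $(2-1/n)$-MMS allocation exists, and a $2$-MMS allocation can be computed in polynomial time.
\end{theorem}

\begin{proof}
Take an optimal partition for $\MMS_i$ and an optimal schedule of each of its bundles. Let $\sigma_i(j)$ be the machine that runs $j$. Then \cref{lem:matching} applies with $\tau_i=\MMS_i$ and $\lambda=n$, which proves existence.

For computation, consider the following system for agent $i$ and a number $\tau\geqslant0$:
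\[
\sum_{\ell\in M_i}x_{\ell j}=1\quad(j\in J),\qquad
\sum_{j\in J}P_{i\ell}(j)\,x_{\ell j}\leqslant n\tau\quad(\ell\in M_i),
\]
where $x\geqslant0$, and $x_{\ell j}=0$ whenever $P_{i\ell}(j)>\tau$. The map above shows that it is feasible for $\tau=\MMS_i$. The least feasible value $\tau_i\leqslant\MMS_i$ is found by solving one linear program for each distinct processing time $\theta$: allow only the pairs of time at most $\theta$, and minimize $\tau\geqslant\theta$.

The rounding theorem of Lenstra, Shmoys and Tardos \cite{LST90} states that a fractional assignment with machine totals at most $T$, using only pairs of time at most $\tau$, can be converted in polynomial time into an integral assignment that uses only such pairs and has machine totals at most $T+\tau$. Hence \cref{lem:matching} applies with $\lambda=n+1$ and gives cost at most $2\tau_i$.
\end{proof}

\subsection{A Tight Instance}

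\begin{theorem}\label{thm:tight}
For every $n\geqslant2$, there is an instance with $n$ agents and unrelated machines that has no $\alpha$-MMS allocation for any $\alpha<2-1/n$.
\end{theorem}

\begin{proof}
There is one special job $g$, and there are disjoint sets $G_1,\dots,G_n$ of $n(n-1)$ further jobs each. Agent $i$ owns the following machines:
\begin{itemize}
\item a main machine, on which $g$ takes time $1$ and each job of $G_i$ takes time $1/n$;
\item for every $k\neq i$, a set of $n-1$ machines on which each job of $G_k$ takes time $1$.
\end{itemize}
All other processing times are $2$.

Agent $i$ can put $g$ in the first bundle, $n$ jobs of $G_i$ in each of the other $n-1$ bundles, and $n-1$ jobs of every $G_k$ with $k\neq i$ in each of the $n$ bundles. Every bundle then costs her $1$. Since $g$ alone costs $1$, we have $\MMS_i=1$.

Consider an allocation in which all costs are less than $2$, and let $i$ be the holder of $g$. Every other agent holds at most $n-1$ jobs of $G_i$, since she must run them on distinct machines among her $n-1$ machines for $G_i$. So agent $i$ holds at least $n(n-1)-(n-1)^2=n-1$ jobs of $G_i$. She must run these jobs and $g$ on her main machine, and her cost is at least $1+\frac{n-1}{n}=2-\frac1n$.
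\end{proof}

\section{Ordinal MMS Allocation on Unrelated Machines}

With $\tau_i=\MMS_i^d$ and $\lambda=d$, \cref{lem:matching} gives every agent a cost of at most $(1+\frac{d-1}{n})\MMS_i^d$. For fixed $d$ this factor tends to $1$ as $n$ grows. We show that it cannot be replaced by $1$.

\begin{theorem}\label{thm:ordinal}
For every $n\geqslant2$, there is an instance with $n$ agents and unrelated machines that has no $1$-out-of-$d$ MMS allocation for any $d\geqslant2$.
\end{theorem}

\begin{proof}
There is a job $g_\pi$ for each sequence $\pi$ of distinct agents, including the empty sequence. Let $\eta=1/|J|$. For each nonempty sequence $\pi$ there is a machine $\mu_\pi$, owned by the last agent of $\pi$. Let $\pi^-$ denote $\pi$ without its last agent. On machine $\mu_\pi$,
\begin{itemize}
\item job $g_{\pi^-}$ takes time $1$;
\item job $g_\rho$ takes time $\eta$ whenever $\pi$ is a prefix of $\rho$, including $\rho=\pi$;
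\item every other job takes time $2$.
\end{itemize}

We first show that $\MMS_i^2\leqslant1$. Agent $i$ divides the jobs $g_\pi$ according to whether she occurs in $\pi$. If she does not, she runs $g_\pi$ on $\mu_{\pi i}$, where $\pi i$ is $\pi$ followed by $i$. These machines are distinct, so the first bundle costs at most $1$. If she does, she runs $g_\pi$ on the machine of the prefix of $\pi$ that ends in $i$. So the second bundle costs at most $|J|\eta=1$.

Since $\MMS_i^d\leqslant\MMS_i^2$ for $d\geqslant2$, it remains to show that the jobs cannot all be scheduled with total time at most $1$ on every machine. Suppose that they can. Call a sequence $\pi$ \emph{full} if $g_{\rho^-}$ runs on $\mu_\rho$ for every nonempty prefix $\rho$ of $\pi$. The empty sequence is full. Let $\pi$ be a longest full sequence.

Job $g_\pi$ takes time at most $1$ only on the machines $\mu_\rho$ with $\rho$ a nonempty prefix of $\pi$, and on the machines $\mu_{\pi i}$ with $i$ not in $\pi$. Each machine of the first kind already runs another job of time $1$. So $g_\pi$ runs on some $\mu_{\pi i}$. Then $\pi i$ is full, which contradicts the choice of $\pi$.
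\end{proof}

\section{Conclusion and Future Directions}

We determined both the multiplicative and the ordinal MMS guarantee for chores on unrelated machines, and lowered the multiplicative guarantee for related machines from $2$ to $5/3$. The optimal ratio for related machines remains open. We do not know whether it is larger than the optimal ratio for additive costs. It is also open whether the ordinal guarantee $\lfloor n/2\rfloor$ of \cite{LWZ23} can be improved for related machines. Finally, our triples rely on equal entitlements, and it would be interesting to beat the factor $2$ for the AnyPrice share when entitlements differ.

\end{document}
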